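\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{defin}[lem]{Definition}
\newtheorem{problem}{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\bmu}{\bar\mu}

\title{Convergence and Oscillation of the Quantile Admission Process\\ with Veto Power in Geodesic Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{quantile admission process with veto power} a club examines random pairs of candidates. The candidate closer in opinion to the founder joins if at least an $r$-fraction of the members support him. Feldheim and Feldheim proved that the empirical distribution of opinions converges when opinions lie on a half-line and the founder sits at its endpoint. They asked what happens for other founders, in $\R^d$, and in other metric spaces.

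We answer this for every complete separable geodesic space, every founder and every $r$. Apart from their case, the process converges for all opinion distributions if and only if the space is a real tree and $r\le\frac12$. In $\R^d$ this means $d=1$ and $r\le\frac12$. We also show that for every $r>\frac12$ the process without veto power can diverge on the line.

The proofs rely on a study of the coalitions which block candidates infinitely often, and on a feedback loop between two such coalitions.
\end{abstract}

\section{Introduction}

Let $M$ be a complete separable metric space, with distance denoted by $|xy|$. We assume that $M$ is \emph{geodesic}: any two points are joined by an isometric copy of an interval. Fix a point $o\in M$, the opinion of the \emph{founder}, a Borel probability measure $\mu$ on $M$, and $r\in(0,1)$. In round $t\ge1$ two independent $\mu$-distributed candidates are drawn and labelled $X_t,Y_t$ so that $|oX_t|\le|oY_t|$, a fair coin deciding in case of equality. We call $X_t$ the \emph{nominee} and write $\lambda$ for the law of the pair $(X_t,Y_t)$. The \emph{opposition} of a pair $(x,y)$ is
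\[
H(x,y):=\{z\in M:\ |zy|<|zx|\}.
\]
The club is a counting measure, given by $N_0=0$ and
\[
N_t=\begin{cases}
N_{t-1}+\delta_{X_t}, & N_{t-1}\big(H(X_t,Y_t)\big)\le(1-r)N_{t-1}(M),\\
N_{t-1}, &\text{otherwise.}
\end{cases}
\]
Its empirical distribution is $\nu_t:=N_t/N_t(M)$. In words, the founder vetoes the candidate farther from him. The other candidate needs an $r$-fraction of the votes, with indifferent members counted in his favour.

This is the \emph{quantile admission process with veto power}. Alon, Feldman, Mansour, Oren and Tennenholtz \cite{social} introduced it for the uniform distribution on an interval, with the founder at an endpoint. Feldheim and Feldheim \cite[Theorem 1]{FF} proved that for $M=\R_+$ and $o=0$ the measures $\nu_t$ converge almost surely, for all $\mu$ and $r$. They asked whether this remains true for an arbitrary founder in $\R^d$, even for $d=1$, and in other metric spaces \cite[Problem 1]{FF}. Here we find all triples $(M,o,r)$ for which it does.

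\subsection{Results}

A \emph{real tree} is a geodesic space containing no simple closed curve. Our main result is the following classification.

\begin{thm}\label{thm: main}
The sequence $\nu_t$ almost surely converges weakly to a (possibly random) probability measure $\nu_\infty$, for every $\mu$, if and only if one of the following holds:
\begin{enumerate}[nosep,label={\upshape(\roman*)}]
\item $M$ is isometric to a segment (possibly a point) or a half-line, and $o$ is an endpoint;
\item $M$ is a real tree and $r\le\frac12$.
\end{enumerate}
In every other case there is a finitely supported $\mu$ for which $\nu_t$ diverges with positive probability.
\end{thm}

Case (i) is the setting of \cite{FF}. The sufficiency of (ii) and the necessity statement are new. In Euclidean space the answer is as follows.

\begin{cor}
Let $o\in\R^d$. The process converges almost surely for every $\mu$ on $\R^d$ if and only if $d=1$ and $r\le\frac12$.
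\end{cor}

The limit is described in \cite{FF} when $\mu$ is atomless and carried by a segment or half-line with endpoint $o$. The next theorem describes it in all the remaining convergent cases.

\begin{thm}\label{thm: limit}
Assume {\upshape(i)} or {\upshape(ii)}, and that $\mu$ is not an atomless measure carried by a segment or half-line with endpoint $o$. Then, almost surely, $\nu_t$ converges weakly to
\[
\nu_\infty(E)=\frac{\lambda\big((E\times M)\cap D\big)}{\lambda(D)},
\]
for a random set of pairs $D$ with $\lambda(D)>0$. For some $m\in M$, this set has one of the forms
\[
D=\{(x,y):\ m\notin H(x,y)\}\quad\text{or}\quad D=\{(x,y):\ m\notin H(x,y),\ H(x,y)\ne C\},
\]
where $C$ is a component of $M\setminus\{m\}$. Moreover, $\nu_\infty(H(x,y))\le1-r$ for $\lambda$-almost every pair in $D$, and $\nu_\infty(H(x,y))\ge1-r$ for $\lambda$-almost every other pair.
\end{thm}

In Euclidean space divergence does not depend on atoms or on the treatment of draws. On the line it does not even depend on the veto. In the process \emph{without veto power}, either candidate is admitted if he has the support of an $r$-fraction of the club, a fair coin deciding if both qualify.

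\begin{thm}\label{thm: smooth}
Let $o\in\R^d$, and assume that $d\ge2$ or $r>\frac12$. There is a measure $\mu$ with a compactly supported $C^\infty$ density for which $\nu_t$ diverges with positive probability. For $d=1$ and every $r>\frac12$, the same holds for the process without veto power.
\end{thm}

The last statement gives a negative answer to the first question of \cite[Problem 2]{FF}.

\subsection{Examples}

\noindent{\bf The interval.} On $[0,1]$, convergence is guaranteed for all $r$ if $o\in\{0,1\}$. For any other founder, however close to an endpoint, it is guaranteed exactly when $r\le\frac12$.

\medskip\noindent{\bf Networks.} On a metric tree, which need not be locally finite, convergence is guaranteed for $r\le\frac12$. A single cycle anywhere in a network allows divergence for every $r$ and every founder.

\medskip\noindent{\bf Manifolds and normed spaces.} Divergence is possible for every $r$ on the circle, on every complete connected Riemannian manifold of dimension at least two, and in every separable Banach space of dimension at least two.

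\subsection{Background and motivation}

\noindent{\bf Sociological interest.} The models of \cite{social} were designed to compare the long-term effects of admission rules. In the plane, Suzuki and Vetta \cite{SV} studied the growth rate of a club which requires consensus. Trees are known to be special in static voting: Demange \cite{Dem} showed that preferences which are single-peaked on a tree admit a Condorcet winner. Theorem~\ref{thm: main} singles out trees by a dynamic property. It also shows that a supermajority rule can keep a club oscillating forever, although the population from which it recruits never changes.

\medskip\noindent{\bf Mathematical interest.} The process is a generalised urn (see \cite{Pem}) whose drift may be discontinuous and whose set of colours may be uncountable. Cycling is known in related systems, such as fictitious play \cite{Sha} and urns reinforced by pairwise comparisons \cite{LL}. In those systems the interaction can be chosen through a payoff matrix or a tournament. Here it is dictated by the metric and by a single measure $\mu$, and every two points of the support interact. Our construction must therefore control many unwanted pairs, in a space about which little is assumed.

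\subsection{Outline and highlights}

Say that a set \emph{blocks} if it holds more than a $(1-r)$-fraction of the club. On a tree any two oppositions are nested or disjoint, so for $r\le\frac12$ the blocking ones form a chain. Its lower end plays the role of the quantile in \cite{FF}. We first show that, away from finitely many junctions, this quantile cannot cross an interval of positive mass infinitely often. This step adapts the drift analysis of \cite{FF}, including its idea of nested shells for regions of zero drift. What remains is a finite family of oppositions, which may compete across the junctions. We show that these also stabilise. The following result is used for the one case in which admissions may become rare.

\begin{thma}[{\cite[Theorem 1]{FF}}]\label{thm: FF}
If $M=\R_+$, $o=0$ and $\mu$ is atomless, then for every $r\in(0,1)$ the sequence $\nu_t$ almost surely converges weakly to a probability measure.
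\end{thma}

For divergence we build a feedback loop. Admissions from one special pair cause a nested family of oppositions to block, one after another. This reduces the inflow of central members until the special pair is itself blocked. The nested oppositions then cease to block, and the special pair is released. We show that this loop fits into every space which is not a tree, and into every fork of a tree when $r>\frac12$.

Section~\ref{sec: reduce} reduces the theorems to statements about blocking sets. Section~\ref{sec: tools} collects tools, Section~\ref{sec: lems} completes the proof of convergence, and Section~\ref{sec: osc} constructs the divergent examples.

\subsection{Open problems}

\begin{problem}
Our examples diverge with positive probability. Can this probability be made equal to one in every divergent case of Theorem~\ref{thm: main}?
\end{problem}

\begin{problem}
Does the process converge for every log-concave $\mu$ on $\R^d$?
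\end{problem}

\section{From convergence of measures to stabilisation of votes}\label{sec: reduce}

\subsection{Notation}

Throughout, $s:=1-r$ and $\cF_t$ is generated by the first $t$ rounds. The \emph{drift} of an adapted process $Z$ at time $t$ is $\E(Z_{t+1}-Z_t\mid\cF_t)$. For a Borel set $E$ write
\[
U_t(E):=N_t(E)-sN_t(M),\qquad Q_t(E):=\Pro(X_{t+1}\in E\text{ and is admitted}\mid\cF_t).
\]
The process $U_t(E)$ has steps bounded by $1$ and drift $Q_t(E)-sQ_t(M)$. The set $E$ \emph{blocks} at time $t$ if $U_t(E)>0$. It is \emph{recurrent} if it blocks infinitely often and fails to block infinitely often. ``Almost every pair'' refers to $\lambda$, and $C$ denotes finite constants which may be random and may change from line to line.

Suppose that $M$ is a real tree; see \cite[Chapter 3]{Ev} for their basic geometry. A \emph{branch} based at $c$ is a component of $M\setminus\{c\}$ which does not contain $o$. Branches are open and convex, and any two are nested or disjoint. A branch contains all branches based at its points. By separability, a family of disjoint branches is countable. For a pair with $x\ne y$, the opposition is the branch based at the midpoint which contains $y$. Under (i) or (ii),
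\begin{equation}\label{eq: chain}
\text{two disjoint branches never block at the same time.}
\end{equation}

A \emph{ray} is an isometric embedding $\gamma:[0,L)\to M$ with $\gamma(0)=o$ and $0<L\le\infty$. Given a ray, define
\[
h(x):=\sup\{a<L:\ \gamma(a)\in[o,x]\},\qquad \bmu:=\mu\circ h^{-1},\qquad H_a:=\{h>a\}.
\]
The branches meeting $\gamma$ are the sets $H_a$ with $0\le a<L$; we say that they lie \emph{along} $\gamma$. Every other branch is contained in a \emph{fibre} $\{h=a\}$. Every chain of branches lies along some ray. Indeed, if the chain has a smallest member, take a ray which enters it, and otherwise take the union of the segments from $o$ to the base points.

\subsection{Reduction of Theorems \ref{thm: main} and \ref{thm: limit}}

Theorem~\ref{thm: main} follows from Theorem~\ref{thm: limit} and the next proposition, which is proved together with Theorem~\ref{thm: smooth} in Section~\ref{sec: osc}.

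\begin{prop}\label{prop: diverge}
If neither {\upshape(i)} nor {\upshape(ii)} holds, then for some finitely supported $\mu$ the sequence $\nu_t$ diverges with positive probability.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
Under (i) or (ii), every $\mu$ is covered by Theorem~\ref{thm: limit} or by Theorem~\ref{thm: FF}. The converse is Proposition~\ref{prop: diverge}.
\end{proof}

In the rest of this section and in Section~\ref{sec: lems} we work under the hypotheses of Theorem~\ref{thm: limit}. We reduce that theorem to two statements.

\begin{prop}\label{prop: stable}
Almost surely, the opposition of almost every pair is not recurrent.
\end{prop}

\begin{lem}[Linear growth]\label{lem: growth}
There is a deterministic $c_0>0$ such that $Q_t(M)\ge c_0$ for all $t$. If $E$ is a singleton or a branch with $\mu(E)>0$, then $\liminf N_t(E)/t>0$ almost surely.
\end{lem}

Call a set \emph{heavy} if its $\mu$-measure is at least $sc_0/4$. For a fixed set $E$, the laws of large numbers give $N_t(E)\le(2\mu(E)+o(1))t$ and $N_t(M)\ge(c_0-o(1))t$. Hence, by Fubini's theorem, almost surely
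\begin{equation}\label{eq: light}
\text{the opposition of almost every pair is heavy or blocks only finitely often.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm: limit}]
Let $\mathcal C$ be the family of heavy branches which block at all large times, and let $D$ be the set of pairs whose opposition is not in $\mathcal C$. By \eqref{eq: chain}, $\mathcal C$ is a chain, and it contains every branch containing one of its members. So along some ray it equals $\{H_a:a<u\}$ or $\{H_a:a\le u\}$. Heaviness forces $u<\infty$. Thus $D$ has the stated form with $m=\gamma(u)$, understood as a limit if $u=L$.

By Proposition~\ref{prop: stable}, \eqref{eq: light} and dominated convergence, $Q_t$ converges in total variation to $Q_\infty(\cdot):=\lambda((\cdot\times M)\cap D)$. In particular $\lambda(D)\ge c_0$. By the martingale law of large numbers, $N_t(E)/t\to Q_\infty(E)$ almost surely for each Borel set $E$. Applying this to $M$ and to finite unions of sets from a countable base gives weak convergence. Applying it to $E=H(x,y)$ and using Fubini's theorem gives the two inequalities.
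\end{proof}

\subsection{Proof of Proposition~\ref{prop: stable}}

A \emph{junction} of a ray is a level $a$ whose fibre is heavy. The set $J$ of junctions is finite. We use the following lemma, along with two facts on random walks from Section~\ref{sec: walks}.

\begin{lem}[Crossings]\label{lem: cross}
Fix a ray. Almost surely, whenever $a<b$ and both $H_a$ and $H_b$ are recurrent, we have $\bmu((a,b)\setminus J)=0$.
\end{lem}

\noindent{\bf Reduction to finitely many branches.}
Take a family of disjoint heavy branches of maximal size. Every heavy branch meets one of them, and by maximality the heavy branches meeting a given one form a chain. Thus all heavy branches lie along finitely many fixed rays.

Call two heavy branches \emph{equivalent} if they differ by a $\mu$-null set. Along each ray an equivalence class corresponds to an interval of levels. Hence all the differences within one class lie in a single null set. Call a class \emph{charged} if the pairs whose opposition belongs to it have positive $\lambda$-measure. There are countably many charged classes, and we fix a representative of each. Almost surely, all branches in a charged class block at the same times. Let $\cR$ be the random set of recurrent representatives.

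Along each ray the levels of recurrent branches form an interval. By Lemma~\ref{lem: cross}, the restriction of $\bmu$ to the interior of this interval is carried by the finite set $J$. So the recurrent heavy branches fall into finitely many classes, and $\cR$ is finite. Together with \eqref{eq: light}, this shows that almost every pair with a recurrent opposition has its opposition in the class of a member of $\cR$. It remains to prove that $\cR=\emptyset$.

For a representative $H$, let $\pi_H$ be the sub-probability law of the nominee on the event that the opposition is equivalent to $H$. Then $\pi_H(M)>0$. Since a nominee never lies in his own opposition, $\pi_H(H)=0$. By dominated convergence there is a random measure $Q$ such that, in total variation,
\begin{equation}\label{eq: Q}
Q_t=Q-\sum_{H\in\cR}\mathbf 1\{U_t(H)>0\}\,\pi_H+o(1).
\end{equation}
We also claim that
\begin{equation}\label{eq: nested}
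\liminf N_t(H\setminus H')/t>0\qquad\text{whenever }H'\subsetneq H\text{ belong to }\cR.
\end{equation}
Indeed, $H=H_a$ and $H'=H_b$ along one of our rays, with $\bmu((a,b])>0$. By Lemma~\ref{lem: cross}, $\bmu$ has an atom in $(a,b]$. The corresponding fibre consists of a point and countably many branches, so Lemma~\ref{lem: growth} applies.

\medskip\noindent{\bf Maximal members have negative drift.}
Assume that $\cR\neq\emptyset$ and write $\beta(H):=Q(H)-sQ(M)$. As $\cR$ takes countably many values, we may apply the lemmata of Section~\ref{sec: walks} as though it were fixed.

Let $H$ be a maximal member of $\cR$. If a smaller member $H'$ blocks, then $U_t(H)>N_t(H\setminus H')$. Hence, by \eqref{eq: chain} and \eqref{eq: nested}, for small $\ep$ and large $t$ the condition $0<U_t(H)\le\ep t$ implies that $H$ is the only blocking member of $\cR$. By \eqref{eq: Q}, the drift of $U_t(H)$ is then $\beta(H)+s\pi_H(M)+o(1)$. If $\beta(H)\ge0$, Lemma~\ref{lem: escape} shows that $H$ is not recurrent. So $\beta(H)<0$ for every maximal $H$.

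\medskip\noindent{\bf Conclusion.}
Call a time \emph{neutral} if no member of $\cR$ blocks. At neutral times the drift of $U_t(H)$ is $\beta(H)+o(1)$. If $H$ is the only maximal member, then all times with $U_t(H)\le0$ are neutral. Lemma~\ref{lem: escape}, applied to $-U_t(H)$, then contradicts recurrence.

Suppose that there are several maximal members. They are disjoint, so (ii) holds and $s\ge\frac12$. At a non-neutral time exactly one of them blocks. By recurrence, there are distinct maximal $H',H$ and arbitrarily large $t<t'$ such that $H'$ blocks at $t$, $H$ blocks at $t'$, and all times in between are neutral. Here $2N_t(H)\le N_t(M)-1$, so $H$ cannot block at $t+1$. Thus the number $\ell_t$ of neutral times before $t$ tends to infinity.

The sum $U_t(H)+U_t(H')$ never increases, since $s\ge\frac12$. Its drift at neutral times tends to $\beta(H)+\beta(H')<0$. By Lemma~\ref{lem: clock}(a), it is eventually at most $-\ep\ell_t$ for some $\ep>0$. For large $t<t'$ as above we get $U_t(H)\le-\ep\ell_t$ and $U_{t'}(H)>0$. This contradicts Lemma~\ref{lem: clock}(b), which gives $U_{t'}(H)-U_t(H)\le C(1+\ell_t)^{2/3}$. \qed

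\section{Preliminaries}\label{sec: tools}

\subsection{On general random walks}\label{sec: walks}

The estimates here are variants of standard ones. Let $Z$ be an adapted process with steps bounded by $1$ and drift $\Delta_t$.

\begin{lem}\label{lem: clock}
Suppose that some times are marked, the marking of $t$ being $\cF_t$-measurable. Let $\ell_t$ be the number of marked times before $t$. The following hold almost surely.
\begin{enumerate}[nosep,label={\upshape(\alph*)}]
\item The sum of $Z_{u+1}-Z_u-\Delta_u$ over marked $u<t$ is at most $C\ell_t^{2/3}$ in absolute value.
\item If for some $\ep>0$ we have $\Delta_t\le-\ep$ at all large marked times, then $Z_{t'}-Z_t\le C(1+\ell_t)^{2/3}$ whenever $t<t'$ and all times strictly between them are marked.
\end{enumerate}
\end{lem}

\begin{proof}
Indexed by the number of its terms, the sum in (a) is a martingale with steps bounded by $2$. So (a) follows from Azuma's inequality and the Borel--Cantelli lemma. In (b), writing $k=t'-t$, part (a) gives
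\[
Z_{t'}-Z_t\le C-\ep k+C(\ell_t+k)^{2/3}\le C\ell_t^{2/3}+\big(C-\ep k+Ck^{2/3}\big),
\]
and the last bracket is bounded above.
\end{proof}

If $0<\ep\le1$ and $\Delta_t\ge\ep$, then $e^x\le1+x+x^2$ for $|x|\le1$ gives $\E(e^{-\ep(Z_{t+1}-Z_t)/2}\mid\cF_t)\le1-\ep^2/4$. Let $T\le T'$ be stopping times with $\Delta_t\ge\ep$ for $T\le t<T'$. Optional stopping shows that, on $\{T<\infty\}$,
\begin{equation}\label{eq: ruin}
\Pro\big(Z_t\le0\text{ for some finite }t\in(T,T']\ \big|\ \cF_T\big)\le(1-\ep^2/4)\,e^{-\ep Z_T/2}.
\end{equation}

\begin{lem}[Escape]\label{lem: escape}
Let $P$ be $(0,\infty)$ or $[0,\infty)$. Consider the event that, for some $\ep>0$ and all large $t$, we have $\Delta_t\ge\ep$ whenever $Z_t\in P$ and $Z_t\le\ep t$. Almost surely on this event, $Z$ exits $P$ only finitely many times.
\end{lem}

\begin{proof}
We may fix a rational $\ep\le1$. Suppose that $Z$ exits $P$ infinitely often. If also $Z_t>\ep t$ infinitely often, there are arbitrarily large $t<t'$ with $Z_t>\ep t$, $Z_{t'}\le0$, and drift at least $\ep$ at all times in between. This contradicts Lemma~\ref{lem: clock}(b) for $-Z$. So from some time on, $\Delta_t\ge\ep$ whenever $Z_t\in P$.

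Fix $t_0$, and let $\sigma$ be the first $t\ge t_0$ with $Z_t\in P$ and $\Delta_t<\ep$. By \eqref{eq: ruin}, each visit to $P$ starting after $t_0$ ends by time $\sigma$ with conditional probability at most $1-\ep^2/4$. Thus, almost surely on $\{\sigma=\infty\}$, only finitely many visits end. A union over $t_0$ completes the proof.
\end{proof}

\subsection{A property of geodesic spaces}

We say that $x$ is \emph{between} $u$ and $v$ if $|ux|+|xv|=|uv|$.

\begin{lem}\label{lem: geom}
If $M$ is not a real tree, there are points $x,y,z$ and a midpoint $m$ of $x$ and $y$ such that $x$ is between $o$ and $y$, $x$ is between $o$ and $z$, and
\[
|zy|<|zx|<|xy|,\qquad |zx|<|zm|+|mx|.
\]
\end{lem}

\begin{proof}
First suppose that two distinct geodesics join $o$ to some point. Parametrise both by $[0,1]$ at constant speed, and take a dyadic time of least denominator at which they differ. This gives common points $x,y$, with $x$ between $o$ and $y$, and distinct midpoints $m,m'$ of $x$ and $y$. Let $z$ lie on the second geodesic, at distance $\delta$ beyond $m'$, where $0<\delta<|mm'|/2$. Then $|zx|=\frac12|xy|+\delta$, $|zy|=\frac12|xy|-\delta$ and $|zm|>\delta$, as required.

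Now suppose that each $y$ is joined to $o$ by a unique geodesic $[o,y]$. For any $y,z$ we have $[o,y]\cap[o,z]=[o,x]$ for a point $x=y\wedge z$. Put $T(y,z):=|xy|+|xz|$. The length of the common part of two geodesics from $o$ satisfies
\[
|o\,(y\wedge z)|\ge\min\big(|o\,(y\wedge u)|,\,|o\,(u\wedge z)|\big).
\]
So $T$ is a geodesic $0$-hyperbolic metric, and $(M,T)$ is a real tree \cite[Chapter 3]{Ev}.

If $|yz|\ge\min(|xy|,|xz|)$ for all $y,z$ and $x=y\wedge z$, then
\[
|yz|\le T(y,z)=2\min(|xy|,|xz|)+\big||oy|-|oz|\big|\le3|yz|.
\]
Then $M$ is homeomorphic to a real tree and contains no simple closed curve, contrary to our assumption. So $|zy|<|zx|\le|xy|$ for some $y,z$ and $x=y\wedge z$. Moving $z$ slightly towards $x$ makes both inequalities strict. The midpoint $m$ of $[x,y]$ is not between $x$ and $z$, since otherwise uniqueness would give $m\in[o,y]\cap[o,z]$.
\end{proof}

\section{Proofs of key lemmata}\label{sec: lems}

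\subsection{Proof of Lemma \ref{lem: growth}: linear growth}

A pair $(x,x)$ has empty opposition. So if $x$ is an atom, then $Q_t(\{x\})\ge\mu(\{x\})^2$ for all $t$. Next, if both candidates lie in a branch $H$, their opposition is contained in $H$, and the nominee is admitted unless $H$ blocks. By \eqref{eq: chain}, two disjoint branches $H,H'$ of positive measure therefore give $Q_t(M)\ge\min(\mu(H),\mu(H'))^2$.

In the remaining case $\mu$ is atomless and the branches of positive measure lie along one ray $\gamma$. Every branch containing a point $x$ of the support has positive measure, so $[o,x)\subseteq\gamma$. Thus $\mu$ is carried by the closure of $\gamma$, which is excluded by hypothesis. This proves the existence of $c_0$.

The second assertion is now clear for atoms. Let $H$ be a branch with $\mu(H)>0$ and let $t$ be large. If $H$ blocks at some time in $[t/2,t]$, then $N_t(H)\ge sc_0t/4$. Otherwise every pair drawn from $H\times H$ in this period produced a member, and $N_t(H)\ge\mu(H)^2t/4$. \qed

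\subsection{Proof of Lemma \ref{lem: cross}: crossings}

\noindent{\bf Proof outline.} Away from the junctions, the law of the next member is determined by a single quantile. Where its drift is negative it cannot cross upwards infinitely often. Where its drift is non-negative it cannot cross downwards infinitely often.

\medskip
Define $m_t:=\min\{a\ge0:\ U_t(\{h>a\})\le0\}$, so that $H_a$ blocks exactly when $a<m_t$. By the Glivenko--Cantelli theorem for the levels of the candidates, almost surely, at all large times only heavy fibres can block. If a branch inside the fibre of $a$ blocks, then that fibre blocks, and $m_t=a$ by \eqref{eq: chain}. Hence, for large $t$ with $m_t\notin J$, the blocking branches are exactly the sets $H_u$ with $u<m_t$.

At such times $Q_t=Q^{(m_t)}$, where $Q^{(m)}$ is the sub-probability law of the nominee on the event that the opposition is none of the sets $H_u$ with $u<m$. Put
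\[
\rho(m):=Q^{(m)}(H_m)-sQ^{(m)}(M).
\]
A nominee whose opposition is $H_u$ has level at most $u$. So for $m\le c$ the measure $Q^{(m)}-Q^{(c)}$ is non-negative and does not charge $H_c$, which gives
\begin{equation}\label{eq: mono}
Q^{(m)}(H_c)-sQ^{(m)}(M)\le\rho(c)\qquad\text{for }m\le c.
\end{equation}

By considering intervals with rational endpoints, it suffices to fix an open interval $I\subseteq(0,L)\setminus J$ with $\bmu(I)>0$, and to show that the event
\[
\{m_t\le\inf I\text{ infinitely often}\}\cap\{m_t\ge\sup I\text{ infinitely often}\}
\]
is null. We work on this event.

\medskip\noindent{\bf The case of an atom.} Suppose that $\bmu(\{a\})>0$ for some $a\in I$. By Lemma~\ref{lem: growth}, $N_t(\{h=a\})\ge\ep t$ for some $\ep>0$ and all large $t$. There are arbitrarily large $t<t'$ with $m_t<a<m_{t'}$ and $m_u=a$ in between. Then $U_t(H_a)\le-\ep t$ and $U_{t'}(H_a)>0$. If $\rho(a)<0$, this contradicts Lemma~\ref{lem: clock}(b).

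If $\rho(a)\ge0$, then at large times with $m_u=a$ the drift of $U_u(\{h\ge a\})$ is
\[
\rho(a)+Q^{(a)}(\{h=a\})\ge\bmu(\{a\})^2>0.
\]
During a passage from $m_t>a$ to $m_{t'}<a$ this process falls by at least $\ep t$. This again contradicts Lemma~\ref{lem: clock}(b).

\medskip\noindent{\bf The atomless case.} Suppose that $\bmu$ has no atoms in $I$. The set $h^{-1}(I)\setminus\gamma(I)$ is a countable union of branches inside null fibres, so it is $\mu$-null. The support of $\bmu$ has at least two points in $I$. We may therefore choose $[a,b]\subset I$ such that both $[a,b]$ and $I':=I\cap(2b-a,\infty)$ have positive $\bmu$-measure.

Let $\ell_t:=|\{u<t:\ m_u\le b\}|$, which tends to infinity. When $m_u\le b$, a pair in $\gamma([a,b])\times\gamma(I')$ always produces a member, since its midpoint lies beyond $b$. The pairs drawn immediately after these times form an i.i.d.\ sequence (completed by independent pairs if it terminates). The Dvoretzky--Kiefer--Wolfowitz inequality \cite{Mas} bounds by $2e^{-2\ell\eta^2}$ the probability that the empirical distribution function of $\ell$ samples has uniform error more than $\eta$. Hence, with $\kappa=2\bmu(I')$, almost surely
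\begin{equation}\label{eq: count}
N_t(\{h\in F\})\ge\kappa\,\bmu(F)\,\ell_t-C\ell_t^{2/3}\qquad\text{for all $t$ and all intervals }F\subseteq[a,b].
\end{equation}
Fix $a'\in(a,b)$ which splits $[a,b]$ into two parts of positive measure.

Suppose that $\rho(c)<0$ for some $c\in[a',b]$. There are arbitrarily large $t<t'$ with $m_t<a$, $m_{t'}>c$ and $m_u\in[a,c]$ in between. By \eqref{eq: mono} and Lemma~\ref{lem: clock}(b),
\[
N_t(\{a\le h\le c\})\le U_{t'}(H_c)-U_t(H_c)\le C(1+\ell_t)^{2/3},
\]
contradicting \eqref{eq: count}.

Otherwise $\rho\ge0$ on $[a',b]$. Define $W_0=0$ and
\[
W_{u+1}-W_u:=\mathbf 1\{m_u\in[a',b]\}\big(U_{u+1}(H_{m_u})-U_u(H_{m_u})\big).
\]
The drift of $W$ is eventually non-negative. By Lemma~\ref{lem: clock}(a), $W_t-W_{t'}\le C\ell_{t'}^{2/3}$ for all large $t\le t'$. Choose levels $b=b_0>b_1>\dots>a'$ with $\bmu((b_{j+1},b_j])=2^{-j-2}\bmu([a',b])$.

There are arbitrarily large $t_0\le t_\infty$ with $m_{t_0-1}>b$, $m_{t_\infty}<a'$, and $m_u\le b$ for $t_0\le u\le t_\infty$. Let $t_j\le t_\infty$ be the first time $u\ge t_0$ with $m_u\le b_j$. Since $m_{t_j-1}>b_j$, we have $U_{t_j}(H_{b_j})>-1$. Also $U_{t_{j+1}}(H_{b_{j+1}})\le0$. For $t_j\le u<t_{j+1}$ we have $b_{j+1}<m_u\le b$, so each step of $U_u(H_{b_{j+1}})$ is at least the corresponding step of $W$. Therefore
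\[
N_{t_j}(\{b_{j+1}<h\le b_j\})=U_{t_j}(H_{b_{j+1}})-U_{t_j}(H_{b_j})\le W_{t_j}-W_{t_{j+1}}+1.
\]
With \eqref{eq: count} this yields $2^{-j}\ell_{t_j}\le C\ell_{t_{j+1}}^{2/3}$, where $C$ depends neither on $j$ nor on $t_0$. If $\ell_{t_0}\ge64C^3$, induction gives $\ell_{t_j}\ge8^j\ell_{t_0}$ for all $j$. This is impossible, as $\ell_{t_j}\le t_\infty$. \qed

\section{Non-convergence}\label{sec: osc}

\subsection{Oscillators}

Fix the constants
\[
q:=3/r,\qquad n:=\lceil q+2/s\rceil,\qquad K:=2n+q+2.
\]
Let $S$ be the support of $\mu$. In this section oppositions are intersected with $S$.

\begin{defin}\label{def: osc}
The measure $\mu$ is an \emph{oscillator} if there are a number $p>0$, relatively open and closed subsets
\[
B_1\supset G_1\supset\dots\supset G_n\supset A_1,\qquad B_2\supset G_*\supset A_2
\]
of $S$, and a Borel partition of the pairs into \emph{accepted} pairs, \emph{rejected} pairs, \emph{gates} $1,\dots,n,*$ and \emph{stray} pairs, with the following properties.
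\begin{enumerate}[label={\upshape(O\arabic*)},leftmargin=*]
\item The opposition of an accepted pair is contained in $A_1$ or in $A_2$. The opposition of a rejected pair contains $B_1$ or $B_2$.
\item Gate $i$ has probability $p$, and its pairs have opposition $G_i$ and nominee outside $G_1\cup G_*$. Gate $*$ has probability $qp$, and its pairs have opposition $G_*$ and nominee in $G_n$. The stray pairs have probability at most $sp/4$.
\item Let $\pi(E)$ be the probability of an accepted pair with nominee in $E$, and let $\phi(E):=(\pi(E)-s\pi(S))/p$. Then $\pi(S\setminus(A_1\cup A_2))>0$, and for all $i\le n$ and $j=1,2$,
\begin{gather*}
|\phi(G_i)-s(n-i)+1|\le s/4,\qquad|\phi(G_*)-sn+1|\le s/4,\\
\phi(A_j)\le-(n+q+1),\qquad\phi(B_j)\ge n+q+1.
\end{gather*}
\end{enumerate}
\end{defin}

\begin{prop}\label{prop: osc}
If $\mu$ is an oscillator, then with positive probability $\nu_t$ diverges and, in every round, either the nominee is admitted or both $B_1$ and $B_2$ block.
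\end{prop}

\begin{proof}
{\bf Trapping.} Say that the club is \emph{trapped} if $B_1,B_2$ block and $A_1,A_2$ do not. In that case accepted pairs produce a member and rejected pairs do not. All other pairs have total probability at most $(n+q+s/4)p$. So the four processes $-U_t(A_j)$ and $U_t(B_j)$ have drift at least $p/2$ while the club is trapped. By \eqref{eq: ruin} there is $R$ such that, once all four exceed $R$, the club stays trapped forever with probability at least $\frac12$.

Such a state is reached with positive probability, with a member admitted in every round. Indeed, an accepted pair produces a member whenever $A_1$ and $A_2$ do not block. Require the first $R'$ pairs to be accepted, with nominees outside $A_1\cup A_2$, and condition on the next $R''$ pairs being accepted. The nominees of the latter are i.i.d.\ with law $\pi/\pi(S)$. As long as $A_1$ and $A_2$ do not block, our four processes are then random walks with positive mean, and $-U_t(A_j)$ starts from $sR'$. It suffices to take $R'$ large, and then $R''$ large.

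We now show that $\nu_t$ almost surely diverges on the event that the club is eventually trapped forever.

\smallskip\noindent{\bf The drifts.} Let $k_t$ be the number of blocking sets among $G_1,\dots,G_n$; these are the first $k_t$ of them. Let $\tau_t=0$ if $G_*$ blocks, and $\tau_t=1$ otherwise. Exactly $n-k_t$ of the numbered gates produce members, and gate $*$ does so if $\tau_t=1$. By (O2) and (O3), while the club is trapped,
\begin{align}
p^{-1}\cdot\text{drift of }U_t(G_i)&=s(k_t-i)-1+3\tau_t\pm s/2,\label{eq: drift i}\\
p^{-1}\cdot\text{drift of }U_t(G_*)&=sk_t-1-sq\tau_t\pm s/2,\label{eq: drift star}
\end{align}
where $\pm s/2$ denotes an error of at most that size.

\smallskip\noindent{\bf The sequence $\tau_t$ is not eventually constant.}
Suppose that eventually $\tau_t=0$. The drift \eqref{eq: drift i} is then at most $-\frac12$ when $k_t\le i$. By the martingale law of large numbers and induction on $i=n,n-1,\dots,1$, each $U_t(G_i)$ tends to $-\infty$. So eventually $k_t=0$. Then \eqref{eq: drift star} gives $U_t(G_*)\to-\infty$, contradicting $\tau_t=0$.

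Suppose that eventually $\tau_t=1$. The drift \eqref{eq: drift i} is then at least $\frac12$ when $k_t\ge i-1$. By induction on $i=1,\dots,n$, eventually $k_t=n$. Since $s(n-q)\ge2$, \eqref{eq: drift star} gives $U_t(G_*)\to\infty$, contradicting $\tau_t=1$.

\smallskip\noindent{\bf Convergence would make $\tau_t$ eventually constant.}
Suppose that $\nu_t$ converges weakly. Since $G_i$ is open and closed in $S$, each $\nu_t(G_i)$ converges. By (O3), $\pi(G_i\setminus G_{i+1})\ge sp/2$, so these limits are distinct and at most one of them equals $s$. Thus eventually $k_t\in\{k,k+1\}$ for some $k$. The quantity \eqref{eq: drift star} is then at least $sk-1-s/2$ when $U_t(G_*)>0$, and at most $sk-1-s(q-\frac32)$ when $U_t(G_*)\le0$. As $q>2$, either the first bound is positive or the second is negative. Lemma~\ref{lem: escape}, applied to $U_t(G_*)$ or to $-U_t(G_*)$, shows that $\tau_t$ is eventually constant. This is a contradiction.
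\end{proof}

\subsection{Proof of Proposition \ref{prop: diverge}: constructing an oscillator}

We first place the atoms and then choose their weights. The support $S$ consists of three \emph{principal} sites $a,b,c$, and of \emph{minor} sites $z,v_0,v_1,w_0,\dots,w_n,y_1,\dots,y_n$. In each of the two cases below we specify $G_i$ and $G_*$, and put
\[
A_1=G_n\setminus\{w_n\},\quad B_1=G_1\cup\{w_0\},\quad A_2=G_*\setminus\{v_1\},\quad B_2=G_*\cup\{v_0\}.
\]
We shall have $G_i\setminus G_{i+1}=\{w_i\}$, $z\in G_n$ and $a\notin G_1\cup G_*$, as well as the following.
\begin{enumerate}[nosep,label={(P\arabic*)},leftmargin=*]
\item The site closest to $o$ is $a$, the farthest is $b$, and $|oz|<|oc|$. No principal site is at the same distance from $o$ as another site.
\item The pair $(a,y_i)$ has opposition $G_i$, and $(z,c)$ has opposition $G_*$.
\item Every other pair which includes a principal site satisfies one of the two conditions in (O1). The pairs $(x,b)$ satisfy the first.
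\end{enumerate}

\medskip\noindent{\bf Case 1: $M$ is a tree.} Then $r>\frac12$. Since (i) fails and $M$ is complete, there are two points neither of which lies on the geodesic from $o$ to the other. The segment joining them is closest to $o$ at an interior point. After rescaling, $M$ thus contains a copy of $[-30,30]$ on which the distance from $o$ is $|t|$ plus a constant. Set
\begin{gather*}
a=0,\quad b=30,\quad c=-10,\quad z=8,\quad v_0=-0.9,\quad v_1=-1.1,\\
0.9=w_0<\dots<w_n=1.1,\qquad y_i=w_{i-1}+w_i,\\
G_i=S\cap[w_i,30],\qquad G_*=\{v_1,c\}.
\end{gather*}
Properties (P1) and (P2) are immediate. Pairs including $b$ have midpoint at least $10$. The remaining pairs including $c$, other than $(z,c)$, have midpoint at most $-3.9$. The pair $(a,z)$ has midpoint $4$. All these oppositions lie in $A_1$ or $A_2$. The oppositions of $(a,w_i)$ and $(a,v_j)$ are $B_1$ and $B_2$ respectively, and that of $(a,a)$ is empty. This proves (P3).

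\medskip\noindent{\bf Case 2: $M$ is not a tree.} Here $r$ is arbitrary. Take $x,y,z,m$ from Lemma~\ref{lem: geom}, and identify a geodesic from $x$ to $y$ through $m$ with $[0,L]$. Let $f(t)$ be the distance from $z$ to $t\in[0,L]$. Then $f$ is $1$-Lipschitz and
\[
f(L)<f(0)<L,\qquad f(0)<L/2+f(L/2).
\]
In particular $f(0)>L/2$, and $z$ is not on the geodesic. Up to a common additive constant, the distance from $o$ to $t$ is $t$, and the distance from $o$ to $z$ is $f(0)$.

Put $b=L$ and choose $c$ with $f(0)<c<\min(L,\,L/2+f(L/2))$. For $u\in\{c,b\}$,
\begin{equation}\label{eq: prefer}
|t-u|<f(t)\iff t+f(t)>u.
\end{equation}
This is clear for $t\le u$, and for $t>u$ both sides hold, since $f(t)\ge t-f(0)>t-u$. The function $t+f(t)$ is continuous and non-decreasing. So $v:=\max\{t:\ t+f(t)\le c\}$ lies in $(0,L/2)$ and satisfies $v+f(v)=c$.

Choose a small $a\in(0,v)$ such that
\[
a+c<L,\qquad f(L-a)<f(a),\qquad a+c\ne2v.
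\]
Let $v':=\max\{t\in[a,L]:\ t-a\le f(t)\}$. As $t-f(t)$ is non-decreasing, a point of $[a,L]$ is strictly closer to $z$ than to $a$ exactly when it exceeds $v'$. Choose $w\in(v,L/2)$ close to $L/2$ such that
\[
2w-a>c,\qquad f(2w-a)<f(a),\qquad w\notin\{2v-a,\ (v+c)/2,\ v'\}.
\]
Finally take $v_0<v<v_1$ very close to $v$, take $w_0<\dots<w_n$ very close to $w$, and set $y_i=w_{i-1}+w_i-a$. Then
\[
a<v_0<v_1<w_0<\dots<w_n<L/2<f(0)<c<y_1<\dots<y_n<b,
\]
which gives (P1). Define
\[
G_i=(S\cap[w_i,L])\cup\{z\},\qquad G_*=S\cap[v_1,L].
\]
Property (P2) follows from $f(y_i)<f(a)$ and \eqref{eq: prefer}.

For (P3), first consider two distinct sites on the geodesic, at least one of them principal, other than the pairs $(a,y_i)$. We claim that their midpoint $u$ avoids $[v_0,v_1]\cup[w_0,w_n]$. If one site is $b$, then $u>L/2$. Otherwise $u$ is very close to one of
\[
\frac{a+v}2,\quad\frac{a+w}2,\quad\frac{a+c}2,\quad\frac{v+c}2,\quad\frac{w+c}2,\quad\frac{c+2w-a}2,
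\]
and our choices ensure that none of these equals $v$ or $w$. The opposition is $S\cap(u,L]$, with or without $z$. With $z$, it lies in $A_1$ or contains $B_1$. Without $z$, it lies in $A_2$ or contains $B_2$.

The opposition of $(a,z)$ is $(S\cap(v',L])\cup\{z\}$, and $v'\notin[w_0,w_n]$, so it lies in $A_1$ or contains $B_1$. The opposition of $(z,b)$ lies in $A_2$ by \eqref{eq: prefer}, since $v_1+f(v_1)$ is close to $c<b$. Pairs of equal sites have empty opposition. This proves (P3).

\medskip\noindent{\bf The weights.} In both cases, let gate $i$ be $(a,y_i)$ and let gate $*$ be $(z,c)$. Declare all pairs of minor sites stray, and classify the other pairs by (P3). Definition~\ref{def: osc} is unaffected if $p$ and all probabilities are multiplied by the same factor. We therefore use unnormalised weights $\omega$, so that a pair of distinct sites $(x,y)$ has weight $2\omega(x)\omega(y)$ and $(x,x)$ has weight $\omega(x)^2$.

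Let $\theta=\sqrt2-1$ in Case 1 and $\theta=q/(2K)$ in Case 2. For parameters $\alpha,p>0$ put
\[
\omega(a)=\alpha,\quad\omega(b)=1,\quad\omega(c)=\theta,\quad\omega(y_i)=\frac p{2\alpha},\quad\omega(z)=\frac{qp}{2\theta}.
\]
The gates then have the weights required by (O2). By (P1) and (P3), each minor site $x$ satisfies $\pi(\{x\})=\kappa_x\omega(x)$ for a fixed $\kappa_x\in\{2,2+2\theta\}$, and $\kappa_z=2$. We may thus define the remaining weights by prescribing
\begin{gather*}
\pi(\{w_i\})=sp\quad(0<i<n),\qquad\pi(\{w_0\})=\pi(\{w_n\})=\pi(\{v_0\})=Kp,\\
\pi(\{v_1\})=\begin{cases}sp+\pi(G_1\setminus\{b\})&\text{in Case 1,}\\ sp+Kp&\text{in Case 2.}\end{cases}
\end{gather*}
In both cases $\pi(\{v_1\})\ge Kp$ and
\begin{equation}\label{eq: balance}
\pi(G_*)-\pi(G_1)=sp.
\end{equation}
In Case 1 this holds because $\pi(\{c\})=\theta^2+2\theta=1=\pi(\{b\})$. In Case 2 the difference equals $\pi(\{v_1,w_0\})-\pi(\{z\})$, and $\pi(\{z\})=2Kp$.

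All weights are continuous in $\alpha$. Those of minor sites are $O(p)$, locally uniformly in $\alpha>0$. As $p\to0$,
\[
\pi(G_*)-s\pi(S)\longrightarrow\begin{cases}1-2s-sg(\alpha)&\text{in Case 1,}\\ r(1+\theta)^2-sg(\alpha)&\text{in Case 2,}\end{cases}
\]
where $g(\alpha):=\lim\pi(\{a\})$ lies between $2\alpha$ and $\alpha^2+2\alpha(1+\theta)$. This limit is negative for large $\alpha$ and positive for small $\alpha$; in Case 1 the latter uses $r>\frac12$. So for every small $p$ the intermediate value theorem gives $\alpha$, in a fixed compact subset of $(0,\infty)$, with $\phi(G_*)=sn-1$.

By \eqref{eq: balance} and the choice of $\pi(\{w_i\})$, we then have $\phi(G_i)=s(n-i)-1$ for all $i$. Moreover,
\[
\phi(A_j)\le sn-1-K<-(n+q+1),\qquad\phi(B_j)\ge s(n-1)-1+K>n+q+1.
\]
Finally, $a\notin A_1\cup A_2$ and $\pi(\{a\})>0$, and the stray pairs have weight $O(p^2)$. For small $p$ the normalised measure is therefore an oscillator, with all the inequalities in (O2) and (O3) strict. Proposition~\ref{prop: osc} completes the proof. \qed

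\subsection{Proof of Theorem \ref{thm: smooth}: smooth densities and no veto}

Take $o=0$. For $d=1$ use the sites of Case 1. For $d\ge2$ use Case 2 with $x=0$, $y=e_1$ and $z=0.6(e_1+e_2)$, which satisfy the conclusion of Lemma~\ref{lem: geom}. Choose the weights as above, except that $(a,a)$ is now left out of $\pi$. The bounds on $g(\alpha)$ remain valid, so the choice goes through.

Let $\xi\in\R^d$ have a compactly supported $C^\infty$ density. Let $\mu$ be the convolution of our atomic measure with the law of $(\delta\xi_1,\delta^2\xi_2,\dots,\delta^2\xi_d)$, for small $\delta>0$. Each site becomes a small cluster, and we replace $A_j,B_j,G_i,G_*$ by the corresponding unions of clusters. Pairs from minor clusters remain stray.

The other pairs from distinct clusters inherit the class of their sites, because the preferences which determine it are strict. For the founder this is (P1). For voters on the axis it holds because each relevant bisector crosses the axis at a single point. This point lies strictly between the appropriate sites for a gate, and outside the intervals spanned by the $v_j$ and by the $w_i$ otherwise. When $d\ge2$, the site $z$ can be indifferent only for a pair on the axis with midpoint $0.6>w_n$. The opposition of such a pair lies in $A_1$ however $z$ votes.

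Now consider two candidates from the same principal cluster. As $\delta\to0$, the direction of their difference tends in probability to $\pm e_1$. So, outside an event of vanishing probability which we declare stray, their bisector is nearly perpendicular to the axis. For the clusters of $b$ and $c$, the opposition then lies in $A_1$ or $A_2$, and the pair is accepted. For the cluster of $a$ it contains $B_1$ or $B_2$, and the pair is rejected. Hence the quantities in (O2) and (O3) tend to their atomic values. For small $\delta$, the measure $\mu$ is an oscillator and Proposition~\ref{prop: osc} applies.

Lastly let $d=1$ and $r>\frac12$, and run the processes with and without veto on the same candidates. Almost surely no member is ever indifferent. Consider the event of Proposition~\ref{prop: osc}, intersected with the independent event that the coin selects $X_1$ in the first round. On this event $Y_t$ never has the support of an $r$-fraction of the club with veto, for $t\ge2$. If $X_t$ is admitted, this follows from $r>\frac12$. Otherwise $B_1$ and $B_2$ both block. The supporters of $Y_t$ lie in a half-line not containing $0$, which is disjoint from $B_1$ or from $B_2$, so they form less than an $r$-fraction. By induction the two processes coincide on this event, and both diverge. \qed

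\end{document}
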